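\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title[Non-essentially countable actions of isometry groups]{A short topological proof that isometry groups admit non-essentially countable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kechris, Malicki, Panagiotopoulos and Zielinski proved that if the isometry group of a separable locally compact metric space is not locally compact, then it induces an orbit equivalence relation that is not essentially countable. We give a short proof that uses no measures and no structure theory of isometry groups. The action is the natural one on sequences of closed subsets of the space, and the argument rests on Baire category and Ramsey's theorem. It also yields their theorem on Banach spaces.
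\end{abstract}

\maketitle

\section{Introduction}

A recurring question in descriptive set theory is how much of the topology of a Polish group can be read off from the classification problems that its actions define. Such problems are compared as follows.

\begin{dfn}
Given equivalence relations $E$ on $X$ and $E'$ on $Y$, where $X,Y$ are standard Borel spaces, a {\bf Borel reduction} of $E$ to $E'$ is a Borel map $f\colon X\to Y$ satisfying
\[x\mathrel{E}x'\iff f(x)\mathrel{E'}f(x').\]
We call $E$ {\bf essentially countable} if it has a Borel reduction to a Borel equivalence relation with countable classes.
\end{dfn}

For a Polish group $G$, a {\bf Polish $G$-space} is a Polish space $X$ with a continuous action of $G$. Its {\bf orbit equivalence relation} $E^G_X$ has the orbits as its classes. The action is {\bf faithful} if each $g\neq 1$ moves some point, and {\bf free} if each $g\neq1$ moves every point.

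Kechris \cite{K92} proved that Borel actions of locally compact Polish groups have essentially countable orbit equivalence relations, and asked about the converse.

\begin{prob}\label{Problem}
Does every non-locally compact Polish group induce an orbit equivalence relation that is not essentially countable?
\end{prob}

To our knowledge this is still open. The answer is positive for:
\begin{enumerate}
\item[(i)] \cite{So} separable Banach spaces;
\item[(ii)] \cite{Tho} groups with no compatible complete left-invariant metric;
\item[(iii)] \cite{Ma} abelian isometry groups of separable locally compact metric spaces;
\item[(iv)] \cite{AR} diffeomorphism groups of compact manifolds.
\end{enumerate}
Our subject is the following extension of (iii), due to Kechris, Malicki, Panagiotopoulos and Zielinski. Isometry groups carry the topology of pointwise convergence.

\begin{thm}[{\cite[Theorem 1.3]{KMPZ}}]\label{T:1}
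Let $M$ be a separable locally compact metric space and $G$ its isometry group. If every Borel action of $G$ on a standard Borel space has an essentially countable orbit equivalence relation, then $G$ is locally compact.
\end{thm}

Two proofs appear in \cite{KMPZ}. Both use the Gao--Kechris structure theorem for isometry groups \cite{GK} to build a free action with an invariant probability measure, and then apply a theorem of Feldman and Ramsay \cite{FR}. The first obtains the action from the point realization theorem of \cite{KS}, which depends on the solution of Hilbert's fifth problem. The second, credited there to the referee, is the simplest earlier proof we know. It starts from the existence of free probability measure preserving actions of locally compact groups \cite{GS}. The authors of \cite{KMPZ} ask whether there is a purely topological proof, and give one for non-archimedean groups.

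We give such a proof in general. It uses none of the four results just mentioned, and all that it quotes is textbook material. It also makes the action explicit. Let $F(M)$ be the space of closed subsets of $M$ with the Fell topology. For a Polish space $Y$, let $Y^*\subseteq Y^\NN$ be the set of sequences with dense range.

\begin{thm}\label{T:2}
Suppose that a non-locally compact Polish group $G$ acts continuously and faithfully by isometries on a separable locally compact metric space $M$. Then $F(M)^*$, with the diagonal action, is a free Polish $G$-space whose orbit equivalence relation is Borel and not essentially countable.
\end{thm}

This applies to the full isometry group and to all its closed subgroups, so it contains Theorem \ref{T:1}. The idea is that an invariant probability measure is needed only for one of its consequences: no nonempty open set has infinitely many pairwise disjoint translates. We show that this property suffices (Theorem \ref{Criterion}), and that $F(M)$ has it simply because compact sets are totally bounded (Lemma \ref{L:Fell}). Section \ref{S:Proof} contains the whole proof. In Section \ref{S:More} we recover from it two other results of \cite{KMPZ}.

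Several ingredients have precedents. Theorem \ref{Criterion} is a Baire category counterpart of the Feldman--Ramsay theorem. Its second step is a variant of a standard localization argument for Borel reductions \cite{Hj00}, and related consequences of essential countability appear in \cite{Hj05,Gr}. Sets with infinitely many disjoint translates are the weakly wandering sets of Hajian and Kakutani \cite{HK}, studied in the category setting in \cite{Ts}. Passing to a countable power to obtain freeness is borrowed from \cite[Theorem 2.3]{KMPZ}. Actions on closed sets are used in \cite[Proposition 2.5]{IM} to obtain free topologically mixing actions of locally compact groups, and in \cite{AR,HL} to realize Poisson processes.

\section{Proof of Theorem \ref{T:1}}\label{S:Proof}

{\bf (A)} Besides Ramsey's theorem for pairs and the basic properties of Baire category, we use the following facts. All spaces in them are Polish.
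\begin{enumerate}
\item (Kuratowski--Ulam, \cite[8.41]{K95}) A Borel set $A\subseteq X\times Y$ is meager if and only if its section $A_x$ is meager for comeager many $x$.
\item (Lusin--Souslin, \cite[15.1, 15.2]{K95}) A Borel injection has a Borel image and a Borel inverse.
\item (Jankov--von Neumann, \cite[18.1]{K95}) A Borel map $f\colon X\to Y$ has a right inverse $s\colon f(X)\to X$ that is measurable for the $\sigma$-algebra generated by the analytic sets. Since analytic sets have the Baire property \cite[21.6]{K95}, the map $s\circ f$ is Baire measurable.
\item (\cite[1.2.2]{BK}) If $\rho$ is a compatible left-invariant metric on a Polish group, then $\rho(g,h)+\rho(g^{-1},h^{-1})$ is a compatible complete metric.
\end{enumerate}

\medskip
{\bf (B)} We first prove a criterion that applies to all Polish groups.

\begin{dfn}
A subset $U$ of a Polish $G$-space is {\bf weakly wandering} if there are $g_0,g_1,\ldots\in G$ such that the sets $g_nU$ are pairwise disjoint. We call a nonempty Polish $G$-space {\bf recurrent} if none of its nonempty open subsets is weakly wandering.
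\end{dfn}

\begin{thm}\label{Criterion}
Let $G$ be a Polish group and $X$ a free, recurrent Polish $G$-space. Then $E^G_X$ is Borel, and if it is essentially countable, then $G$ is locally compact.
\end{thm}

\begin{proof}
By freeness, the continuous map $(g,x)\mapsto(gx,x)$ is injective. So by (2), $E^G_X$ is Borel, and so is the map $c\colon E^G_X\to G$ given by $c(gx,x)=g$. Let $f$ be a Borel reduction of $E^G_X$ to a relation with countable classes. Then each fiber of $f$ lies in a single orbit, and $f$ takes countably many values on each orbit. Consider the Borel set
\[A=\{(g,x)\in G\times X : f(gx)=f(x)\}.\]

\emph{Step 1. There is a Baire measurable $\gamma\colon X\to G$ such that $\gamma(gx)=g\gamma(x)$ for all $(g,x)\in A$.}

Take $s$ as in (3). The point $s(f(x))$ lies in the orbit of $x$, so we may put $\gamma(x)=c(x,s(f(x)))$. This map is Baire measurable. If $(g,x)\in A$, then $\gamma(gx)=c(gx,s(f(x)))=g\gamma(x)$.

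\smallskip
\emph{Step 2. The set $A$ is nonmeager.}

For each $x$, the Borel map $g\mapsto f(gx)$ has countable range, so it is constant on some nonmeager Borel set $P_x\subseteq G$. The section at $x$ of
\[B=\{(g,h,x)\in G\times G\times X: f(gx)=f(hx)\}\]
contains $P_x\times P_x$. Hence $B$ is nonmeager by (1). The homeomorphism $(g,h,x)\mapsto(h,gh^{-1},hx)$ carries $B$ onto $G\times A$, so $A$ is nonmeager too.

It follows that $A$ is comeager in some nonempty open box $V\times U$. By (1), there is a dense set $D\subseteq V$ such that for each $g\in D$ we have $(g,x)\in A$ for comeager many $x\in U$.

\smallskip
\emph{Step 3. For every symmetric open neighborhood $W$ of $1$, finitely many left translates of $W^3$ cover $V$.}

Countably many right translates of $W$ cover $G$. So there are $k\in G$ and a nonempty open $U'\subseteq U$ such that $\gamma(x)\in Wk$ for comeager many $x\in U'$. By Step 1, for each $g\in D$,
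\[\gamma(y)\in gWk\quad\text{for comeager many }y\in gU'.\]
Consequently, for $g,h\in D$,
\[gW\cap hW=\emptyset\implies gU'\cap hU'=\emptyset.\]
Let $S\subseteq D$ be maximal such that the sets $gW$, $g\in S$, are pairwise disjoint. Since $U'$ is not weakly wandering, $S$ is finite. By maximality $D\subseteq SW^2$, and so $V\subseteq\overline{D}\subseteq SW^3$.

\smallskip
Thus $V$ is totally bounded for a compatible left-invariant metric $\rho$. Fix $v\in V$. The neighborhood $v^{-1}V\cap V^{-1}v$ of $1$ is symmetric and totally bounded for $\rho$. It is therefore totally bounded for the complete metric in (4), and its closure is compact.
\end{proof}

\medskip
{\bf (C)} Let $(M,d)$ be a separable locally compact metric space. The {\bf Fell topology} on $F(M)$ is compact and metrizable \cite[12.7]{K95}. Its basic open sets are
\[
U(K;O_1,\ldots,O_l)=\{F\in F(M): F\text{ misses }K\text{ and meets every }O_j\},
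\]
where $K\subseteq M$ is compact and $O_1,\ldots,O_l\subseteq M$ are open.

\begin{lem}\label{L:Fell}
If a Polish group $G$ acts continuously by isometries on $M$, then $F(M)$ is a recurrent Polish $G$-space.
\end{lem}

\begin{proof}
Continuity is routine. If $gF$ meets an open set $O$, choose a neighborhood $N$ of $g$ and an open set $O'$ meeting $F$ with $NO'\subseteq O$. Then $g'F'$ meets $O$ whenever $g'\in N$ and $F'$ meets $O'$. If $gF$ misses a compact set $K$, choose a compact neighborhood $L$ of $g^{-1}K$ missing $F$, and a neighborhood $N$ of $g$ with $N^{-1}K\subseteq L$. Then $g'F'$ misses $K$ whenever $g'\in N$ and $F'$ misses $L$.

Suppose that $U=U(K;O_1,\ldots,O_l)$ is nonempty and that the sets $g_nU$ are pairwise disjoint. Choosing a point from each $O_j\setminus K$ gives a finite set $F\in U$. For $m<n$, the set $g_mF\cup g_nF$ meets every $g_mO_j$ and every $g_nO_j$, but is not in $g_mU\cap g_nU$. So it meets $g_mK\cup g_nK$. As $F$ misses $K$, there is $a\in F$ with
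\[g_ma\in g_nK\quad\text{or}\quad g_na\in g_mK.\]
By Ramsey's theorem we may pass to a subsequence along which the same $a$ and the same alternative work for all $m<n$. Put $\varepsilon=d(a,K)>0$.

Given $p\in\NN$, list $g_0,\ldots,g_p$ in this order or in reverse, according to the alternative. We get $h_0,\ldots,h_p$ with $h_ia\in h_jK$ for all $i<j$, and hence
\[d(h_ia,h_ja)\geq d(h_jK,h_ja)=\varepsilon.\]
So $h_pK$, an isometric copy of $K$, contains the $p$ points $h_0a,\ldots,h_{p-1}a$ at mutual distances at least $\varepsilon$. For large $p$ this contradicts the compactness of $K$.
\end{proof}

\medskip
{\bf (D)} It remains to make the action free.

\begin{lem}\label{L:free}
If $Y$ is a faithful, recurrent Polish $G$-space, then $Y^*$ is a free, recurrent Polish $G$-space.
\end{lem}

\begin{proof}
The set $Y^*$ is an invariant dense $G_\delta$ in $Y^\NN$. An element of $G$ that fixes a point of $Y^*$ fixes a dense subset of $Y$ pointwise, so it equals $1$.

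Since $Y^*$ is dense and invariant, it suffices to show that $Y^\NN$ is recurrent. Suppose that a nonempty basic open set $U_0\times\cdots\times U_k\times Y\times Y\times\cdots$ has pairwise disjoint translates by $g_0,g_1,\ldots$. For each $m<n$ there is $i\leq k$ with $g_mU_i\cap g_nU_i=\emptyset$. By Ramsey's theorem some $U_i$ is weakly wandering, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:2} and \ref{T:1}]
In Theorem \ref{T:2}, the action on $F(M)$ is faithful because singletons are closed. By Lemmas \ref{L:Fell} and \ref{L:free}, $F(M)^*$ is a free, recurrent Polish $G$-space, and Theorem \ref{Criterion} applies.

For Theorem \ref{T:1}, recall that the isometry group of $M$ is Polish even when $d$ is not complete: $M$ is open in its completion, so its stabilizer is closed in the isometry group of the completion. This group acts continuously and faithfully on $M$, so Theorem \ref{T:1} follows from Theorem \ref{T:2}.
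\end{proof}

\section{Banach spaces and spatial groups}\label{S:More}

{\bf (A)} Theorem 1.4 of \cite{KMPZ} is a special case of Theorem \ref{T:2}. The use of functionals below follows \cite[Section 3(B)]{KMPZ}.

\begin{cor}
The additive group of an infinite-dimensional separable Banach space $Z$ has a continuous action on a Polish space whose orbit equivalence relation is Borel and not essentially countable.
\end{cor}

\begin{proof}
Choose continuous real-linear functionals $\varphi_0,\varphi_1,\ldots$ separating the points of $Z$. Give $M=\RR\times\NN$ the Euclidean metric truncated at $1$. Then $z\cdot(r,n)=(r+\varphi_n(z),n)$ is a continuous faithful action by isometries, and $Z$ is not locally compact.
\end{proof}

\medskip
{\bf (B)} It is also shown in \cite[Theorem 2.3]{KMPZ} that Problem \ref{Problem} has a positive answer for the spatial closed subgroups of the automorphism group of a standard probability space. These groups have actions of the following kind, so they too are covered by Theorem \ref{Criterion}.

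\begin{cor}
Suppose that a non-locally compact Polish group $G$ has a Borel action on a standard Borel space that preserves a probability measure $\mu$, and that each $g\neq1$ moves a set of points of positive measure. Then $G$ has a free continuous action on a Polish space whose orbit equivalence relation is not essentially countable.
\end{cor}

\begin{proof}
By \cite[5.2.1]{BK}, the given action is continuous for some Polish topology with the same Borel sets. The support $Y$ of $\mu$ is closed, invariant and conull, so $G$ acts faithfully on it. It is recurrent because its nonempty open subsets have positive measure. Apply Lemma \ref{L:free} and Theorem \ref{Criterion}.
\end{proof}

\end{document}
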